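\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}

\newcommand{\imp}{\supset}
\newcommand{\coimp}{\prec}
\newcommand{\Sa}{\Rightarrow}
\newcommand{\BiInt}{\mathbf{BiInt}}
\newcommand{\SF}{\mathbf{S5}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\Sub}{\mathrm{Sub}}

\begin{document}

\title{Cut-restriction, one formula at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cuts cannot be eliminated from the sequent calculus for bi-intuitionistic logic, but they can be made analytic. Ciabattoni, Lang and Ramanayake showed how to achieve this by a proof transformation. We give a simpler proof of their theorem. Once the conclusion $\Gamma\Sa\Delta$ of a cut has been saturated, it suffices to overwrite the cut-formula either by $\Delta$ above the left premise or by $\Gamma$ above the right premise. This one reduction serves all connectives. It removes a formula from the proof and adds none, so termination is a matter of counting. The argument is constructive, uses no semantics, and adapts to $S5$.
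\end{abstract}

\section{Introduction}

Many applications of cut-elimination use only its corollary, the subformula property. That property survives if we allow \emph{analytic} cuts, whose cut-formula is a subformula of their conclusion. For a calculus without cut-elimination it is therefore natural to ask for a procedure that turns arbitrary cuts into analytic ones. Takano~\cite{Tak92} gave one for the modal logic $S5$.

Rauszer's calculus $\BiInt$ for bi-intuitionistic logic~\cite{Rau74} is another calculus that needs cuts~\cite{PU09}. That analytic cuts suffice was first shown semantically, by Lahav and Avron~\cite{LA13} and by Kowalski and Ono~\cite{KO17}. The usual semantic argument builds a Kripke model from saturated unprovable sequents, and then combines a truth lemma with soundness; see~\cite{OS22,MLS26} for recent instances. It shows that an analytic proof exists, but does not obtain it by rewriting the given proof.

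A syntactic proof was asked for in~\cite{PU18} and found by Ciabattoni, Lang and Ramanayake~\cite{CLR22}, who call their method \emph{cut-restriction}. Their main theorem says that a $\BiInt$-proof whose only non-analytic cut is its last inference can be transformed into one in which every cut is analytic. They later extended the method to a class of calculi~\cite{CLR23} and to tense logic~\cite{CLR25}. The arguments in~\cite{CLR22,CLR23} proceed by making the cut-formula smaller. They must therefore verify that every cut they create or disturb is either analytic or smaller than the original one, and much of the work goes into this.

In this paper we prove the same theorem without any such verification. We measure a proof by the \emph{number of distinct subformulas in it}. Cuts on formulas that are already present then cost nothing, so we can begin by cutting on all of them, except the one to be removed. After this, a single substitution disposes of the unwanted cut. The idea is sketched in Section~\ref{sec-idea}. The complete proof is in Section~\ref{sec-biint} and relies on no cited result. Section~\ref{sec-core} compares it with the earlier proofs and adapts it to $S5$.

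Several ingredients are borrowed. Substituting a collection of formulas for the cut-formula comes from~\cite{CLR22}, a paper inspired in turn by~\cite{Tak92}. So do the two ways of repairing an implication inference, and the choice between them also underlies the cuts on critical contexts in~\cite{CLR22,CLR23}. Saturation by cuts is the Lindenbaum step of the semantic proofs (cf.~\cite{Tak01,KO17}). The passage from the subformula property to analytic cuts is due to Kowalski and Ono~\cite[Lem.~4.6]{KO17}, and is reproved within Theorem~\ref{thm:acp}. Removing one formula at a time is analogous to Davis--Putnam variable elimination~\cite{DP60}. Our contribution is the reduction that saturates first and then substitutes the cut's own context for the cut-formula, together with the observation that counting formulas makes this legitimate.

\section{Overwriting the Cut-Formula: the idea}\label{sec-idea}

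Consider a cut on $C=A\imp B$, and suppose for the moment that $C$ is introduced just once above each premise.
\[
\infer[\cut]{\Gamma\Sa\Delta}
 {
 \infer*[\delta_1]{\Gamma\Sa C,\Delta}
   {\infer[\imp_R]{\Sigma\Sa C}{\Sigma,A\Sa B}}
 &\qquad
 \infer*[\delta_2]{\Gamma,C\Sa\Delta}
   {\infer[\imp_L]{\Sigma',C\Sa\Pi}{\Sigma'\Sa A,\Pi & \Sigma',B\Sa\Pi}}
 }
\]
Gentzen would push the cut upwards, carrying both $\Gamma$ and $\Delta$ along. In $\BiInt$ this is blocked, since $\imp_R$ forbids a context on the right and $\coimp_L$ forbids one on the left. But wherever $C$ itself sits in a context, there is room for other formulas \emph{on that side}. So write $\Delta$ for $C$ in $\delta_1$, and $\Gamma$ for $C$ in $\delta_2$:
\[
\infer*{\Gamma\Sa\Delta}{\Sigma\Sa\Delta}
\hspace{3cm}
\infer*{\Gamma\Sa\Delta}{\Sigma',\Gamma\Sa\Pi}
\]
We now have two incomplete proofs of the endsequent, and need only complete one. If $\Sigma$ meets $\Delta$, the top of the first is a weakened identity. If $\Sigma\subseteq\Gamma$, the top of the second follows from the premises of $\imp_R$ and $\imp_L$ by cuts on $A$ and $B$. One of these holds as soon as $\Sigma\subseteq\Gamma\cup\Delta$, and saturation guarantees that.

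\section{The case of $\BiInt$}\label{sec-biint}

\begin{figure}[t]
\fbox{
\begin{minipage}{0.95\textwidth}
\[
\infer[\mathit{init}\quad(p\text{ atomic})]{p\Sa p}{}
\qquad\quad
\infer[\top_R]{\Sa\top}{}
\qquad\quad
\infer[\bot_L]{\bot\Sa}{}
\]
\[
\infer[w]{\Sigma,\Sigma'\Sa\Pi,\Pi'}{\Sigma\Sa\Pi}
\qquad\qquad
\infer[\cut]{\Sigma\Sa\Pi}{\Sigma\Sa A,\Pi & \Sigma,A\Sa\Pi}
\]
\[
\infer[\land_L]{\Sigma,A\land B\Sa\Pi}{\Sigma,A,B\Sa\Pi}
\qquad\qquad
\infer[\land_R]{\Sigma\Sa A\land B,\Pi}{\Sigma\Sa A,\Pi & \Sigma\Sa B,\Pi}
\]
\[
\infer[\lor_L]{\Sigma,A\lor B\Sa\Pi}{\Sigma,A\Sa\Pi & \Sigma,B\Sa\Pi}
\qquad\qquad
\infer[\lor_R]{\Sigma\Sa A\lor B,\Pi}{\Sigma\Sa A,B,\Pi}
\]
\[
\infer[\imp_L]{\Sigma,A\imp B\Sa\Pi}{\Sigma\Sa A,\Pi & \Sigma,B\Sa\Pi}
\qquad\qquad
\infer[\imp_R]{\Sigma\Sa A\imp B}{\Sigma,A\Sa B}
\]
\[
\infer[\coimp_L]{A\coimp B\Sa\Pi}{A\Sa B,\Pi}
\qquad\qquad
\infer[\coimp_R]{\Sigma\Sa A\coimp B,\Pi}{\Sigma\Sa A,\Pi & \Sigma,B\Sa\Pi}
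\]
\end{minipage}}
\caption{The rules of $\BiInt$.}
\label{fig:BiInt}
\end{figure}

Formulas are built from atoms and the constants $\top,\bot$ using $\land$, $\lor$, $\imp$ and $\coimp$ (coimplication). A sequent is a pair of finite sets of formulas, and the comma denotes union. A \emph{proof} is a finite tree of instances of the rules in Fig.~\ref{fig:BiInt}. The sets $\Sigma,\Sigma',\Pi,\Pi'$ are arbitrary and form the \emph{context} of an inference. The formula displayed in the conclusion, if any, is \emph{principal}; this includes $p$, $\top$ and $\bot$ in the first row. The formulas $A,B$ displayed in the premises are \emph{auxiliary}. As in~\cite{CLR22}, $\cut^*$ is a cut preceded by weakenings.

\begin{remark}
In~\cite{CLR22} sequents consist of multisets and there is a contraction rule. Forgetting multiplicities turns such a proof into one of ours, contractions becoming trivial weakenings. Conversely, each of our inferences is simulated on multisets by the same rule together with weakenings and contractions. Neither translation affects which cuts are analytic, so our results hold for both presentations.
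\end{remark}

A formula \emph{occurs} in a sequent if it is a member of one of its two sides, and it occurs in a proof if it occurs in one of its sequents. For a set of formulas, sequent or proof $X$, let $\Sub(X)$ be the set of all subformulas of formulas occurring in~$X$.

\begin{definition}
A cut is \emph{analytic} if its cut-formula belongs to $\Sub(s)$, where $s$ is its conclusion. A proof is \emph{locally analytic} if all its cuts are analytic. A finite set $S$ of formulas is \emph{closed} if $\Sub(S)=S$. An \emph{$S$-proof} is a proof in which only members of $S$ occur.
\end{definition}

\begin{lemma}\label{lem:id}
If $S$ is closed and $\Sigma,\Pi\subseteq S$ have a common member, then $\Sigma\Sa\Pi$ has an $S$-proof.
\end{lemma}
\begin{proof}
By weakening it suffices to prove $D\Sa D$ for $D\in S$. We use induction on $D$. For atoms and constants, use the first row of Fig.~\ref{fig:BiInt} and weakening. Otherwise $D$ has immediate subformulas $A,B$. Applied to weakenings of $A\Sa A$ and $B\Sa B$, the two-premise rule for its connective yields the relevant one of
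\[
A,B\Sa A\land B\qquad A\lor B\Sa A,B\qquad A\imp B,A\Sa B\qquad A\Sa B,A\coimp B.
\]
The one-premise rule then yields $D\Sa D$.\qed
\end{proof}

\subsection{Proof of the Main Theorem}

We first show how to remove one formula from a proof. Analyticity plays no role at this stage.

\begin{theorem}\label{thm:one}
Let $S$ be closed, and let $C\notin S$ be a formula whose proper subformulas lie in $S$. Every $(S\cup\{C\})$-proof of a sequent in which $C$ does not occur can be transformed into an $S$-proof of that sequent.
\end{theorem}
\begin{proof}
As $S$ is closed, $C$ is not a proper subformula of any member of $S\cup\{C\}$. So $C$ can be auxiliary only in a cut, and every other inference passes it from a premise to the same side of the conclusion. This gives:
\begin{description}
\item[descent:] In a subproof without cuts on $C$, the formula $C$ occurs only on those sides on which it occurs in the endsequent of the subproof.
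\end{description}
In particular, it suffices to remove all cuts on $C$. Take an uppermost one:
\[
\infer[\cut]{\Gamma\Sa\Delta}
 {\infer*[\delta_1]{\Gamma\Sa C,\Delta}{} & \infer*[\delta_2]{\Gamma,C\Sa\Delta}{}}
\]
We replace this subproof by one without cuts on $C$, which lowers their number. If $C\in\Gamma\cup\Delta$, then $\delta_1$ or $\delta_2$ already proves $\Gamma\Sa\Delta$. So let $\Gamma\cup\Delta\subseteq S$. By \textbf{descent}, $C$ occurs in $\delta_1$ only on the right and in $\delta_2$ only on the left. We construct an $S$-proof of $\Gamma\Sa\Delta$.

\smallskip
\textbf{Step 1 (saturate).} We may assume that
\begin{equation}\label{sat}
\Gamma\cup\Delta=S.
\end{equation}
Indeed, if $D\in S$ is missing, derive $\Gamma\Sa\Delta$ by a cut on $D$ from $\Gamma\Sa D,\Delta$ and $\Gamma,D\Sa\Delta$. Each of these misses fewer members of $S$, and again follows by a cut on $C$ from weakenings of $\delta_1$ and $\delta_2$. Repeat until nothing is missing.

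\smallskip
\textbf{Step 2 (overwrite).} Obtain the tree $\delta_1[\Delta]$ from $\delta_1$ by replacing every occurrence of $C$ with the set $\Delta$. Obtain $\delta_2[\Gamma]$ from $\delta_2$ by replacing every occurrence of $C$ with $\Gamma$. \emph{Both trees end in $\Gamma\Sa\Delta$ and contain only members of~$S$.}

Call an inference of $\delta_1$ or $\delta_2$ \emph{critical} if $C$ is its principal formula. In any other inference the replacement affects only context sets, which are arbitrary, so the inference remains correct. A critical inference keeps the shape of its rule, except that $\Delta$ (in $\delta_1[\Delta]$) or $\Gamma$ (in $\delta_2[\Gamma]$) now stands in place of the principal formula. To \emph{repair} it is to derive its new conclusion within $S$, using its new premises if needed. It remains to repair all critical inferences in \emph{one} of the two trees.

\smallskip
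$\blacktriangleright$ $C$ is an atom or a constant. If $C$ is an atom or $\bot$, a critical inference has $C$ on the left, so $\delta_1$ has none. If $C$ is $\top$, then likewise $\delta_2$ has none.

\smallskip
$\blacktriangleright$ $C$ is $A\land B$. If $A\in\Delta$ or $B\in\Delta$, the conclusion of each critical $\land_R$ in $\delta_1[\Delta]$ is a weakening of one of its premises. Otherwise $A,B\in\Gamma$ by~(\ref{sat}), and each critical $\land_L$ in $\delta_2[\Gamma]$ is a weakening.

\smallskip
$\blacktriangleright$ $C$ is $A\lor B$. If $A\in\Gamma$ or $B\in\Gamma$, the conclusion of each critical $\lor_L$ in $\delta_2[\Gamma]$ is a weakening of one of its premises. Otherwise $A,B\in\Delta$ by~(\ref{sat}), and each critical $\lor_R$ in $\delta_1[\Delta]$ is a weakening.

\smallskip
$\blacktriangleright$ $C$ is $A\imp B$. A critical inference in $\delta_1[\Delta]$ leads from $\Sigma,A\Sa B$ to $\Sigma\Sa\Delta$. If every such $\Sigma$ meets $\Delta$, Lemma~\ref{lem:id} repairs them all. Otherwise some such $\Sigma$ is contained in $\Gamma$, by~(\ref{sat}). As $C$ does not occur in $\Sigma,A\Sa B$, its subproof in $\delta_1$ is an $S$-proof by \textbf{descent}. Weakening gives an $S$-proof of $\Gamma,A\Sa B$, with which we repair every critical $\imp_L$ in $\delta_2[\Gamma]$:
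\[
\infer[\cut^*]{\Sigma',\Gamma\Sa\Pi'}
 {
 \infer[\cut^*]{\Sigma',\Gamma\Sa B,\Pi'}{\Sigma'\Sa A,\Pi' & \Gamma,A\Sa B}
 &
 \Sigma',B\Sa\Pi'
 }
\]

$\blacktriangleright$ $C$ is $A\coimp B$. This is the mirror image. A critical inference in $\delta_2[\Gamma]$ leads from $A\Sa B,\Pi$ to $\Gamma\Sa\Pi$. If every such $\Pi$ meets $\Gamma$, Lemma~\ref{lem:id} repairs them all. Otherwise some such $\Pi$ is contained in $\Delta$, and $\delta_2$ supplies an $S$-proof of $A\Sa B,\Delta$. Cuts on $A$ and $B$ with this sequent lead from $\Sigma'\Sa A,\Pi'$ and $\Sigma',B\Sa\Pi'$ to $\Sigma'\Sa\Delta,\Pi'$. This repairs every critical $\coimp_R$ in $\delta_1[\Delta]$.\qed
\end{proof}

The main theorem of~\cite{CLR22} is the special case of the following in which only the last inference is a non-analytic cut.

\begin{theorem}\label{thm:acp}
Every $\BiInt$-proof can be transformed into a locally analytic proof of the same endsequent.
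\end{theorem}
\begin{proof}
Let $\delta$ prove $s$. We use induction on $|\Sub(\delta)|$, with a subinduction on the height of $\delta$.

If $\Sub(\delta)=\Sub(s)$, the last inference is not a non-analytic cut. Keep it, and apply the induction hypothesis to the immediate subproofs, if any. They have no more subformulas than $\delta$ and smaller height.

Otherwise choose a longest formula $C$ in $\Sub(\delta)\setminus\Sub(s)$. It is not a proper subformula of a member of $\Sub(\delta)$, since that member would be longer and also outside $\Sub(s)$. Hence $S=\Sub(\delta)\setminus\{C\}$ is closed. Theorem~\ref{thm:one} turns $\delta$ into an $S$-proof $\delta'$ of $s$. As $\Sub(\delta')\subseteq S$, the induction hypothesis applies to~$\delta'$.\qed
\end{proof}

Every case distinction above is decided by inspecting the given proof. The argument is thus a rewriting algorithm, and involves no proof search.

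\section{What Has Been Saved}\label{sec-core}

Three choices account for the difference from~\cite{CLR22}.

\begin{enumerate}
\item \textbf{counting formulas.} In~\cite{CLR22} one shows that cuts spoiled by a substitution are on smaller formulas (\emph{reductivity}), and that newly introduced cuts are analytic or smaller (\emph{tameness}). Both facts depend on a preprocessing step (\emph{irredundance}). The general method of~\cite{CLR23} also has to preprocess the proof and control its new cuts. We need only that the formulas we write down belong to $S$.

\item \textbf{removing a maximal formula.} Above an uppermost cut on $C$, all occurrences of $C$ are treated alike. There is no predecessor relation, and no need to distinguish traced from untraced occurrences.

\item \textbf{saturating first.} For an implication with critical antecedents $\Sigma_1,\dots,\Sigma_n$, the proof in~\cite{CLR22} builds one derivation for each $\Sigma_r$ and one for each tuple in $\Sigma_1\times\dots\times\Sigma_n$. It applies the induction hypothesis to each, merges the results in $n$ rounds of cuts, and applies the induction hypothesis again. It treats $\land$ and $\lor$ separately by inversion, and atoms by a renaming that presupposes consistency. Under~(\ref{sat}) all these become a choice between the same two trees. Consistency is now a corollary, since a locally analytic proof of the empty sequent would contain no formula, and so could have no leaf.
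\end{enumerate}

Of the semantic route, only the elementary parts remain: identity sequents, saturation and the final induction. Kripke models, monotonicity of forcing, soundness, the canonical model and its truth lemma are all replaced by Step~2.

\subsection{An application: the modal logic $S5$}

The calculus $\SF$~\cite{OM57} is obtained from Fig.~\ref{fig:BiInt} by dropping $\imp$ and $\coimp$ and adding
\[
\infer[\lnot_L]{\Sigma,\lnot A\Sa\Pi}{\Sigma\Sa A,\Pi}
\qquad\qquad
\infer[\lnot_R]{\Sigma\Sa\lnot A,\Pi}{\Sigma,A\Sa\Pi}
\]
\[
\infer[T]{\Sigma,\Box A\Sa\Pi}{\Sigma,A\Sa\Pi}
\qquad\qquad
\infer[5]{\Sigma\Sa\Box A,\Pi}{\Sigma\Sa A,\Pi}
\]
where in rule $5$ all members of $\Sigma\cup\Pi$ must be boxed. Theorems~\ref{thm:one} and~\ref{thm:acp} hold for $\SF$ as well. Lemma~\ref{lem:id} extends using $\lnot_L$ followed by $\lnot_R$, and $T$ followed by $5$. Apart from this, only Step~2 changes.

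If $C$ is boxed, let $\Gamma_0$ and $\Delta_0$ consist of the boxed members of $\Gamma$ and $\Delta$. Otherwise let $\Gamma_0=\Gamma$ and $\Delta_0=\Delta$. In each sequent of $\delta_1$ and $\delta_2$ in which $C$ occurs, delete $C$ and add $\Gamma_0$ on the left and $\Delta_0$ on the right. Both trees end in $\Gamma\Sa\Delta$. Non-critical inferences remain correct, because $C$ can be in the context of rule $5$ only if it is boxed. Atoms, constants, $\land$ and $\lor$ are handled as before.

\smallskip
$\blacktriangleright$ $C$ is $\lnot A$. If $A\in\Gamma$, each critical $\lnot_R$ becomes a weakening. Otherwise $A\in\Delta$, and each critical $\lnot_L$ does.

\smallskip
$\blacktriangleright$ $C$ is $\Box A$. A critical inference of $\delta_1$ now has a conclusion $\Sigma,\Gamma_0\Sa\Pi,\Delta_0$ with $\Sigma,\Pi\subseteq S$ boxed. Lemma~\ref{lem:id} repairs it if $\Sigma$ meets $\Delta_0$ or $\Pi$ meets $\Gamma_0$. If this always happens we are done. Otherwise take an uppermost exception. There $\Sigma\subseteq\Gamma_0$ and $\Pi\subseteq\Delta_0$ by~(\ref{sat}). All critical inferences above it are repaired, so its new premise has an $S$-proof, which weakens to one of $\Gamma_0\Sa A,\Delta_0$. A cut on $A$ with this sequent repairs every critical $T$ of $\delta_2$.

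\medskip
\noindent
{\bf Concluding Remark:}
What has become simpler is the argument. We make no claim that the resulting proofs are smaller: Step~1 may create exponentially many copies of $\delta_1$ and $\delta_2$, as does the construction in~\cite{CLR22}. Saturation also depends on weakening and contraction, so the question raised there about substructural logics is not addressed by our method.

\end{document}
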